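\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GQ}{\tilde{\mathcal{G}}_{\mathcal{Q}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\title{Exceptional curves, cluster mutations\\ and symmetries of $q$-Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bershtein, Gavrylenko and Marshakov showed that the symmetry groups of eight $q$-Painlev\'e equations act by mutations of the quivers attached to polygons with one interior point. We give a short proof which is the same for all eight equations. Its main step is that every exceptional curve of a generic log Calabi--Yau surface can be reached by mutations. We prove this by contracting one curve and using induction on the number of vertices of the quiver. The argument needs no generators of the symmetry groups, no Sarkisov program and no Torelli theorem.
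\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the relation between two descriptions of $q$-difference Painlev\'e equations. In Sakai's theory \cite{Sakai} an equation is attached to a family of rational surfaces. Its symmetries, including the time evolution, are isometries of the Picard lattice, and they act by changing the way in which a surface is blown down. In the cluster description the same maps are compositions of quiver mutations. The first examples were found by Okubo \cite{Okubo}. Bershtein, Gavrylenko and Marshakov \cite[Theorem 3.1]{BGM} realized the whole symmetry group in this way for the eight quivers coming from polygons with one interior point. We give a new proof of their result, stated below as Theorem~\ref{th:main}.

The original proof lists generators for each quiver, computes their action, and compares the formulas with the literature on the corresponding equation. A systematic source of such generators is given in \cite{MOT}. Mizuno \cite{Miz1} explained the geometry, using the observation of Gross, Hacking and Keel \cite{GHK} that a mutation is an elementary transformation of a toric model. We follow this dictionary. The generators in \cite{Miz1} are still constructed type by type.

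The closest work is Mizuno's recent paper \cite{Miz2}, which gives a uniform proof and shows moreover that the cluster group equals the symmetry group. The difficulty in a uniform proof is to connect two toric models of one surface by mutations. That this is possible is a theorem of Hacking and Keating, with an appendix by Lutz \cite[Proposition 3.27]{HK}; see also Blanc \cite{Blanc}, and \cite{Bou} for an application to Weyl groups. These factorization results rest on the Noether--Castelnuovo method or on the Sarkisov program. Accordingly, \cite{Miz2} runs a combinatorial Sarkisov program, which passes between $\PP^2$ and Hirzebruch surfaces, follows infinitely near base points, and lowers a lexicographic degree. A second proof given there combines Lutz's factorization with the Torelli theorem of \cite{GHK2}.

Our contribution is a direct argument for this step, Proposition~\ref{pr:key}. Instead of factoring a birational map, we ask whether a single exceptional curve can be reached by mutations. Contracting a curve that has been reached removes a vertex of the quiver, so by induction all exceptional curves disjoint from it are reached as well. If some curve were missed, moving its class along a straight line would give a contradiction unless the quiver had two or three vertices. For these quivers one Markov-type inequality finishes the proof.

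This is done in Sect.~\ref{s:charts}, and the theorem is deduced in Sect.~\ref{s:qP}. Apart from Sakai's definitions we use only textbook material: basic facts on surfaces, including Riemann--Roch and the Hodge index theorem, toric geometry in dimension two, and the Perron--Frobenius theorem. The four auxiliary lemmas are known in substance, and we include their proofs.

\section{Toric charts and exceptional curves}\label{s:charts}

\subsection{Quivers and mutations}

A \emph{seed} consists of a quiver with skew-symmetric matrix $(\epsilon_{ij})$ and of variables $y_1,\dots,y_n$ at its vertices. Put $[a]_+=\max(a,0)$. The mutation $\mu_k$ inverts $y_k$, reverses the arrows at $k$, and acts for $i,j\ne k$ by
\begin{equation}\label{eq:mut}
y_i\mapsto y_i\bigl(1+y_k^{\sgn\epsilon_{ik}}\bigr)^{\epsilon_{ik}},\qquad
\epsilon_{ij}\mapsto\epsilon_{ij}+\epsilon_{ik}[\epsilon_{kj}]_++[-\epsilon_{ik}]_+\epsilon_{kj}.
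\end{equation}
The inversion $\varsigma$ sends $(\epsilon_{ij},y_i)$ to $(-\epsilon_{ij},y_i^{-1})$. A sequence of mutations, permutations and inversions which returns a quiver $\cQ$ to itself defines a birational transformation of the variables $y_i$. These transformations form the group $\GQ$ of \cite{BGM}.

\subsection{Seeds from surfaces}

In this paper a \emph{pair} $(Y,D)$ is a smooth complex projective rational surface $Y$ with an anticanonical cycle $D=D_1+\dots+D_r$ of $r\ge3$ smooth rational curves, such that
\begin{equation}\label{eq:gen}
U=Y\setminus D\ \text{ contains no complete curve.}
\end{equation}
An \emph{exceptional curve} is a $(-1)$-curve $E\not\subset D$. It has $E\cdot D=1$, so it misses the nodes of $D$.

Blowing up a node and adding the new curve to $D$ gives a pair with the same $U$. We call the pairs obtained by such blowups \emph{models}. Any two models are dominated by a third. An exceptional curve stays exceptional on higher models, where new ones may also appear. We identify divisor classes with their pullbacks.

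A \emph{chart} is a list of disjoint exceptional curves $E_1,\dots,E_n$ on some model $(Y,D)$, whose contraction is a toric surface $\bar Y$ with toric boundary $\bar D$, together with coordinates $x_1,x_2$ on the torus $U\setminus\bigcup E_i=(\CC^\times)^2$. Let $u_\rho\in\ZZ^2$ be the primitive vector on the ray of $\bar D_\rho$. Let $p_i\in\bar D$ be the image of $E_i$, and put $v_i=u_\rho$ if $p_i\in\bar D_\rho$. For $v=(a,b)$ the monomial $\chi_v=x_1^bx_2^{-a}$ has on $Y$ the divisor
\begin{equation}\label{eq:div}
\operatorname{div}\chi_v=\sum_\rho(u_\rho\wedge v)D_\rho+\sum_j(v_j\wedge v)E_j,
\end{equation}
where $\wedge$ is the determinant. We use the following facts about toric surfaces \cite{Fulton}.
\begin{itemize}
\item Blowups of nodes subdivide the fan, and can make any primitive vector span a ray. The monomial $\chi_{u_\rho}$ is a coordinate on $\bar D_\rho$.
\item The group $\Pic Y$ is generated by the $D_\rho$ and $E_j$, with the relations given by \eqref{eq:div}. Its rank is $r+n-2$, so $n$ is the same for all charts.
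\item If a class on $\bar Y$ has degrees $\ell_\rho\ge0$ on the curves $\bar D_\rho$, then its square is twice the area of the polygon whose sides have inner normals $u_\rho$ and lattice lengths $\ell_\rho$.
\end{itemize}

The seed of a chart is defined by
\begin{equation}\label{eq:seed}
\epsilon_{ij}=v_i\wedge v_j,\qquad y_i=\mathrm{const}\cdot\chi_{v_i},\qquad y_i|_{E_i}=-1.
\end{equation}
Two charts with the same set of curves have the same torus, so their coordinates differ by a rescaling and an element of $GL(2,\ZZ)$. Their seeds therefore differ by a permutation, followed by $\varsigma$ if the determinant is $-1$.

\begin{lem}[cf.\ {\cite[Lemma 3.2]{GHK}}]\label{le:mut}
In any chart one can replace $E_k$ by another curve $E_k'$ so that the seed changes by $\mu_k$. On a model whose fan contains $-v_k$ one has
\begin{equation}\label{eq:fibre}
E_k+E_k'\sim\sum_\rho[u_\rho\wedge v_k]_+D_\rho+\sum_j[v_j\wedge v_k]_+E_j.
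\end{equation}
\end{lem}

\begin{proof}
Take such a model, and choose coordinates with $v_k=(0,1)$ and $y_k=x_1$. Then $x_1\colon\bar Y\to\PP^1$ is a morphism, equal to the projection of $\CC^\times\times\PP^1$ over $\CC^\times$. Let $E_k'$ be the strict transform of the fibre $x_1=-1$. This fibre contains $p_k=(-1,0)$, and by \eqref{eq:gen} it contains no other $p_i$. So $E'_k$ is exceptional, and the two sides of \eqref{eq:fibre} are the fibres of $Y$ over $-1$ and $0$.

Let $\bar Y'$ be the toric surface with rays $u_\rho+[v_k\wedge u_\rho]_+v_k$. The map
\begin{equation}\label{eq:elem}
x_1'=x_1,\qquad x_2'=x_2/(1+x_1)
\end{equation}
identifies $\bar Y$ with $\bar Y'$ over $\PP^1\setminus\{-1\}$, since $1+x_1$ is a unit at $0$ and is $x_1$ times a unit at $\infty$. Over $-1$ it blows up $p_k$ and contracts $E_k'$ to $(-1,\infty)$. We obtain a chart with $v_k'=-v_k$, $y_k'=y_k^{-1}$ and $v_i'=v_i+[-\epsilon_{ik}]_+v_k$ for $i\ne k$. This gives the rule \eqref{eq:mut} for $\epsilon_{ij}$. Finally, for $a=\epsilon_{ik}$ the new monomial of $v_i'$ is
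\[
\chi_{v_i}\,x_1^{[-a]_+}(1+x_1)^a=\chi_{v_i}\,(1+x_1^{\sgn a})^a .
\]
The last factor equals $1$ on $E_i$, because $x_1$ has order $a$ there. This gives the rule for $y_i$.
\end{proof}

\begin{lem}[cf.\ {\cite[Proposition 1.5]{EF}}]\label{le:eff}
On a pair, every effective divisor is linearly equivalent to a sum of components of $D$ and exceptional curves.
\end{lem}

\begin{proof}
Use induction on the degree with respect to an ample class. It is enough to treat an irreducible curve $C\not\subset D$, of arithmetic genus $g$. By \eqref{eq:gen}, $d=C\cdot D\ge1$. If $(g,d)=(0,1)$, then $C$ is exceptional by adjunction. Otherwise choose $\rho$ with $C\cdot D_\rho\le\lfloor d/3\rfloor$. Riemann--Roch gives
\[
\chi\bigl(\mathcal O(C-D_\rho)\bigr)=g+d-1-C\cdot D_\rho\ge1,
\]
and $h^2(C-D_\rho)=h^0(D_\rho-D-C)=0$. Hence $C-D_\rho$ is an effective class of smaller degree.
\end{proof}

\subsection{All charts are connected by mutations}

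\begin{prop}\label{pr:key}
Fix a chart of a pair. Any set of disjoint exceptional curves on a model is contained in a chart obtained from the fixed one by mutations. In particular, the seeds of any two charts are related by mutations, a permutation, and possibly $\varsigma$.
\end{prop}

\begin{proof}
The second statement follows from the first, since all charts have $n$ curves. We prove the first by induction on $n\ge0$. Let $\cE$ be the set of curves occurring in the charts obtained by mutations, the initial chart included. Let $\cE_Y\subset\cE$ consist of the curves which are exceptional on a model $Y$.

Contracting $C\in\cE_Y$ gives a pair $Y/C$ with interior $U\setminus C$. By \eqref{eq:gen} its exceptional curves avoid the image of $C$, so they are the exceptional curves of $Y$ disjoint from $C$. A chart containing $C$ gives a chart of $Y/C$ with $n-1$ curves, and mutations at these curves commute with the contraction. So the induction hypothesis proves the statement for every set containing a curve of $\cE$. In particular,
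\begin{equation}\label{eq:ind}
\text{all exceptional curves of $Y/C$ belong to $\cE_Y$.}
\end{equation}

It remains to show that every exceptional curve $E$ lies in $\cE$. Suppose that $E\notin\cE$. Below, $Y$ is any model carrying $E$ and the initial chart. Call a real class $N$ on $Y$ \emph{separating} if
\[
N\cdot E<0,\qquad N\cdot D_\rho\ge0\ \text{ for all }\rho,\qquad N\cdot C\ge0\ \text{ for all }C\in\cE_Y.
\]
The class of $E$ itself is separating.

\paragraph{Step 1.} \emph{A separating class $N$ has $N\cdot C>0$ for all $C\in\cE_Y$.}

If $N\cdot C=0$, then $N$ is pulled back from $Y/C$, where it is nef by \eqref{eq:ind} and Lemma~\ref{le:eff}. This contradicts $N\cdot E<0$.

It follows that $n\ge2$. Indeed, let $u$ be the vector of the component of $D$ met by $E$. By \eqref{eq:div} we have $u+\sum_j(E\cdot E_j)v_j=0$, which excludes $n=0$. For $n=1$ it gives $u=-v_1$, and then \eqref{eq:fibre} gives $E\cdot(E_1+E_1')=0$, contrary to what we have just proved.

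\paragraph{Step 2.} \emph{Let $Z$ be a real class with $Z\cdot E\ge0$ and all $Z\cdot D_\rho\le0$, which takes finitely many values on $\cE_Y$. Then $Z\cdot C\le0$ for all $C\in\cE_Y$.}

Otherwise put
\[
t=\min\Bigl\{\frac{E\cdot C}{Z\cdot C}\ :\ C\in\cE_Y,\ Z\cdot C>0\Bigr\}\ge0.
\]
The minimum exists, since the numerators are nonnegative integers and there are finitely many denominators. The class $E-tZ$ is separating and vanishes on a curve of $\cE_Y$, contrary to Step~1.

\paragraph{Step 3.} \emph{If $n\ge3$, then $n=3$ and there is an integral class $N$, separating on $Y$ and on all higher models, with $N^2<0$ and all $N\cdot D_\rho=0$.}

The matrix $(D_\rho\cdot D_\sigma)$ is irreducible and nonnegative off the diagonal. By Perron--Frobenius there is a class $A=\sum a_\rho D_\rho$ with all $a_\rho>0$ and $A\cdot D_\rho=\lambda a_\rho$. Its value on any exceptional curve is one of the numbers $a_\rho$. Step~2 with $Z=A$ rules out $\lambda\le0$, so $A^2>0$. By the Hodge index theorem $A^\perp$ is negative definite. The classes of exceptional curves have square $-1$ and bounded product with $A$, so $\cE_Y$ is finite. This holds for every $Y$.

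Since $\Pic Y$ has rank $r+n-2$, it contains a class $N\ne0$ orthogonal to all $D_\rho$ and to all $E_j$ with $j>3$. We have $N^2<0$, because $N\cdot A=0$. Choose the sign so that $N\cdot E\le0$. Step~2 with $Z=-N$ shows that $N$ is nonnegative on $\cE_Y$, and likewise on higher models. If $N\cdot E=0$, the same holds for $-N$; then $N$ is orthogonal to all generators $D_\rho,E_j$ of $\Pic Y$, which is impossible. So $N$ is separating. By Step~1 it is orthogonal to no $E_j$, hence $n=3$.

\paragraph{Step 4.} \emph{The cases $n=2,3$ are impossible.}

For $n=3$ take $N$ from Step~3, and for $n=2$ take $N=E$. By Step~1, $N$ has positive integer values on all of $\cE$. Among the charts obtained by mutations choose one minimizing the sum of the numbers $m_j=N\cdot E_j$, and number its curves so that $m_1\ge\dots\ge m_n$. For $n=2$ put $m_3=1$, and let $v_3$ be the vector, in this chart, of the component met by $E$. In both cases \eqref{eq:div} and \eqref{eq:fibre} give
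\begin{equation}\label{eq:tri}
m_1v_1+m_2v_2+m_3v_3=0,\qquad m_1+N\cdot E_1'=\kappa m_2,\qquad\text{where }\kappa=|v_1\wedge v_2|.
\end{equation}
By minimality $\kappa m_2\ge2m_1$, so $\kappa\ge2$. The image of $N$ on $\bar Y$ has degrees $m_1,m_2,m_3$ on the divisors of $v_1,v_2,v_3$ and degree zero on the others. Its polygon is a triangle, and its square is $\kappa m_1m_2$. Thus $\kappa m_1m_2-\sum_{j\le n}m_j^2=N^2<0$, and
\[
m_2^2\ \ge\ m_3^2\ >\ \kappa m_1m_2-m_1^2-m_2^2\ =\ (m_1-m_2)(\kappa m_2-m_1-m_2)+(\kappa-2)m_2^2 .
\]
The first term on the right is nonnegative. Hence $\kappa=2$, and then $m_1=m_2$. Two primitive vectors with even determinant are congruent modulo $2$, so $m_3v_3=-m_1(v_1+v_2)$ is divisible by $2m_1$. This is impossible, since $v_3$ is primitive and $0<m_3\le m_1$.
\end{proof}

\begin{Remark}
The ingredients of this proof have precedents. Induction by contracting exceptional curves of such pairs is used in \cite{KW} to study theta functions. Step~2 is the threshold argument familiar from the minimal model program, and convexity also underlies the approach to the Sarkisov program in \cite{HM}. Perron--Frobenius is applied to $D$ in \cite[Corollary 3.3]{Miz2}. Step~4 is Markov's descent, in a form close to the one used for quivers with three vertices in \cite{BBH}.
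\end{Remark}

\section{$q$-Painlev\'e symmetries as cluster transformations}\label{s:qP}

\subsection{Polygons and Sakai surfaces}

Let $\cQ$ be one of the eight quivers of \cite[Fig.~2]{BGM}, with $n$ vertices. Its matrix is $\epsilon_{ij}=v_i\wedge v_j$ for the vectors listed in Appendix~\ref{ap:list}. These are the inner normals of a polygon $\Delta$ with one interior point, each repeated according to the lattice length of its side. Let $\bar X$ be the smooth toric surface whose vectors $u_\rho$ are the boundary lattice points of the polar polygon $\operatorname{conv}(v_i)$. The polygon of its anticanonical class is $\Delta$, so
\[
\bar D_\rho^2+2=\bar D\cdot\bar D_\rho=\#\{i: v_i=u_\rho\},\qquad r=12-\bar D^2=12-n.
\]

For $c\in(\CC^\times)^n$ let $p_i$ be the point $c_i\chi_{v_i}=-1$ on the divisor of $v_i$. When these points are distinct, let $X_c$ be their blowup. It has a base point $\mathbf 1$, the unit of the torus, at which the functions \eqref{eq:seed} take the values $y_i(\mathbf 1)=c_i$. The strict transform $D$ of $\bar D$ is an anticanonical cycle of $12-n$ curves of square $-2$. This is Sakai's surface type $A^{(1)}_{11-n}$, which is the label of $\cQ$.\footnote{For $n=4$ there are two types, corresponding to the two embeddings $A_7\subset E_8$. As in \cite{BGM}, the prime marks the type with symmetry $A_1^{(1)}$, for which the embedding is not primitive. By \eqref{eq:div}, the $D_\rho$ span a primitive sublattice exactly when the $v_i$ generate $\ZZ^2$, so the labels agree here too.}

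Let $\Lambda$ be the Picard lattice common to all $X_c$, with generators $d_\rho,e_i$, and let $\phi_c\colon\Lambda\to\Pic X_c$ send them to $D_\rho,E_i$. More generally, a \emph{marking} of a pair $(X,D)$ is an isometry $\phi\colon\Lambda\xrightarrow{\sim}\Pic X$ taking the set of $d_\rho$ to the set of components of $D$. Call $c$ \emph{generic} if its coordinates are algebraically independent over $\QQ$.

We recall the definitions of \cite{Sakai}. The \emph{symmetry group} $W$ of the $q$-Painlev\'e equation is the group of Cremona isometries of a generic surface, that is, of the isometries of $\Lambda$ preserving the canonical class and the effective classes. This is the extended affine Weyl group which appears in \cite{BGM}. A point of the \emph{phase space}, parameters included, is an isomorphism class of marked surfaces with a point $o\in X\setminus D$. The \emph{$q$-Painlev\'e dynamics} is the birational action of $W$ by change of marking,
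\begin{equation}\label{eq:action}
w\cdot(X,\phi,o)=(X,\phi\, w^{-1},o),
\end{equation}
and the difference equations are given by the translations in $W$.

\begin{thm}\label{th:main}
For each of the eight quivers $\cQ$ there is an injective homomorphism $w\mapsto g_w$ from the symmetry group $W$ of the corresponding $q$-Painlev\'e equation to $\GQ$. The cluster variables are coordinates on the phase space, and in these coordinates $w$ acts by $g_w$:
\begin{equation}\label{eq:main}
w\cdot(X_c,\phi_c,\mathbf 1)\simeq(X_{g_w(c)},\phi_{g_w(c)},\mathbf 1)\qquad\text{for all generic }c.
\end{equation}
\end{thm}

\subsection{Proof of the theorem}

We need two standard facts, cf.\ \cite{Sakai,GHK2}. The second gives the precise meaning of the word ``coordinates''.

\begin{lem}\label{le:gen}
For generic $c$ the surface $X_c$ satisfies \eqref{eq:gen}.
\end{lem}

\begin{proof}
A complete irreducible curve $C\subset U$ is defined in the torus by a Laurent polynomial $f$. Its image in $\bar X$ meets $\bar D$ only at the points $p_i$, with multiplicities $m_i$ not all zero. So the part of $f$ on the side of its Newton polygon with inner normal $u$ is a monomial times $\prod_{v_i=u}(1+c_i\chi_u)^{m_i}$. The coefficients at the ends of this side have ratio $\prod_{v_i=u}c_i^{m_i}$. Going around the polygon we get $\prod_ic_i^{m_i}=1$, so $c$ is not generic.
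\end{proof}

\begin{lem}\label{le:mark}
Let $\phi$ be a marking of a pair $(X,D)$.
\begin{enumerate}
\item[(a)] A class $e$ with $e^2=-1$, $e\cdot D=1$ and all $e\cdot D_\rho\ge0$ is the class of an exceptional curve.
\item[(b)] The classes $\phi(e_i)$ form a chart in which $\phi(d_\rho)$ has the vector $u_\rho$. Its quiver is $\cQ$, and its variables $y_i^\phi$ depend only on $\phi$.
\item[(c)] If $o$ lies in the torus of this chart, then $(X,\phi,o)\simeq(X_c,\phi_c,\mathbf 1)$ for exactly one $c$, namely $c=y^\phi(o)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $D\cdot D_\rho=0$, so $D$ is nef and $h^2(e)=h^0(-D-e)=0$. By Riemann--Roch $e$ is effective. Since $e\cdot D=1$, Lemma~\ref{le:eff} gives $e=C+B$, with one exceptional curve $C$ and $B=\sum b_\rho D_\rho$, $b_\rho\ge0$. The equality $C^2=e^2$ reads
\[
2\,e\cdot B=B^2=-\sum_\rho(b_\rho-b_{\rho+1})^2.
\]
The left side is nonnegative. Hence $B=bD$ with $b=e\cdot B=0$.

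(b) By (a) the $\phi(e_i)$ are classes of disjoint exceptional curves. Let $(X',D')$ be their contraction. Then $\phi$ identifies $\Pic\bar X$ with $\Pic X'$ and $\bar D_\rho$ with $D'_\rho$. So there are rational functions $x_1,x_2$ on $X'$, unique up to constants, with the same divisors as the coordinates on $\bar X$. They define a morphism $X'\to\bar X$. Indeed, the monomials dual to the basis $u_\rho,u_{\rho+1}$ are regular, with divisors $D'_\rho$ and $D'_{\rho+1}$, outside the remaining components of $D'$. This also shows that the preimage of a node of $\bar D$ is one reduced point. Thus the morphism is birational, and it is an isomorphism because the Picard ranks are equal.

(c) The condition $x_1(o)=x_2(o)=1$ fixes the constants, and then $y_i^\phi=y_i^\phi(o)\chi_{v_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $c$ be generic, so that $X_c$ is a pair by Lemma~\ref{le:gen}. By \eqref{eq:gen} the $d_\rho$ are exactly the indecomposable effective classes orthogonal to the canonical class. Hence any $w\in W$ permutes them, and both $\phi=\phi_c$ and $\psi=\phi_cw^{-1}$ are markings. By Lemma~\ref{le:mark} they give two charts with the quiver $\cQ$. By Proposition~\ref{pr:key} there is $g_w\in\GQ$ such that
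\begin{equation}\label{eq:yy}
y^\psi=g_w(y^\phi)\qquad\text{as functions on }X_c.
\end{equation}
Along the mutations the values $y_i(\mathbf 1)$ remain algebraically independent. So $1+y_k(\mathbf 1)\ne0$ at each step, and by \eqref{eq:elem} the base point stays in the torus. Evaluating \eqref{eq:yy} there and using Lemma~\ref{le:mark}(c), we get \eqref{eq:main} for the chosen $c$.

Field automorphisms of $\CC$ act transitively on the generic points. They commute with $g_w$ and with the construction of $(X_c,\phi_c,\mathbf 1)$, which are defined over $\QQ$. So \eqref{eq:main} holds for all generic $c$ with the same $g_w$. Elements of $\GQ$ preserve the set of generic points and are determined by their values on it. Since \eqref{eq:action} is an action, $w\mapsto g_w$ is a homomorphism.

Finally, the functions $y_i^\phi$ determine $\phi$. Indeed, the $v_i$ span the plane. So by \eqref{eq:div} the curves of the chart are the zeros and poles of these functions outside $D$, and the orders of the functions along $D_\rho$ or $E_j$ determine $u_\rho$ or $v_j$. Curves with equal $v_j$ are distinguished by the condition $y_j|_{E_j}=-1$. Thus $g_w=\mathrm{id}$ implies $\psi=\phi$ by \eqref{eq:yy}, that is, $w=1$.
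\end{proof}

\begin{Remark}
The automorphisms of a marked pair form the subgroup of the torus on which all $\chi_{v_i}$ equal $1$. It has order $2$ for $A_7^{(1)'}$, order $3$ for $A_8^{(1)}$, and is trivial otherwise. In these two cases an isometry determines a map of surfaces only up to this subgroup, and the $y_i$ are coordinates on the quotient. The equation of type $A_7^{(1)'}$ is written in \cite{BGM} in these invariant variables, as the following illustration shows.
\end{Remark}

\paragraph{$\mathbf{A_7^{(1)'}}$.} Here $v_3=-v_1$, so $\mu_1$ and $\mu_3$ need no blowups of nodes, and together they act on the fan by a linear shear. The element $T=(1,2)(3,4)\circ\mu_1\circ\mu_3$ produces the chart $(E_2,E_1',E_4,E_3')$. Its fan and vectors are obtained from the original ones by a quarter turn followed by this shear, so it is the chart of a new marking. Put $q=y_1y_2y_3y_4$, $Z=(y_2y_4)^{-1}$ and $G=y_2^{-1}$. Then \eqref{eq:mut} gives the $q$-Painlev\'e equation
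\begin{equation}
T(Z)=qZ,\qquad T(G)\,T^{-1}(G)=\frac{(G+Z)^2}{(G+1)^2}.
\end{equation}

\section{Discussion}

We end with some comments on the scope of the argument.

\begin{itemize}
\item The equality $W=\GQ$ was expected in \cite{BGM} and proved in \cite{Miz2}. For the eight quivers it also follows from the above. By Lemmas~\ref{le:eff} and \ref{le:mark}(a), every isometry permuting the $d_\rho$ belongs to $W$. So it suffices to show that the chart of $X_c$ produced by $g\in\GQ$ comes from a marking.

Its vectors are $Mv_i$ with $M\in SL(2,\QQ)$. The matrix $M$ is integral, because $\ZZ^2$ is the only lattice of covolume one in which all $v_i$ are primitive. This is clear if the $v_i$ generate $\ZZ^2$. For $A_7^{(1)'}$ primitivity excludes two of the three overlattices of index $2$ of their span, and for $A_8^{(1)}$ three of the four of index $3$. Hence $X_c$ and $X_{g(c)}$ have a common model. Each is recovered from it by contracting $(-1)$-curves of the boundary as long as possible. So they are isomorphic, and $\phi_{g(c)}$ gives the required marking.

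\item Section~\ref{s:charts} makes no assumption on the self-intersections of the $D_\rho$. It therefore reproves the factorization theorem of \cite{HK} for all pairs satisfying \eqref{eq:gen}. It does not cover special pairs, which are treated in \cite{HK} and are not needed here.

\item The proof shows that the mutation sequences exist, without listing them. Explicit sequences are given in \cite{BGM,Miz1,MOT}, and an algorithm in \cite{Miz2}. The types $A_0^{(1)}$ and $A_1^{(1)}$, which lie outside \cite[Theorem 3.1]{BGM}, are treated in \cite{Miz1,Miz2}.
\end{itemize}

\appendix
\section{Polygons, vectors and quivers}\label{ap:list}

The table gives one polygon for each quiver, up to a lattice equivalence. The names of the polygons and the numbering of the vertices are those of \cite[Figs.~1, 2]{BGM}. The signed number of arrows from $i$ to $j$ is $v_i\wedge v_j$, and an exponent denotes repetition of a vector.

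\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l}
$\cQ$ & $\Delta$ & $v_1,\dots,v_n$\\ \hline
$A_8^{(1)}$ & 3 & $(2,-1),\ (-1,2),\ (-1,-1)$\\
$A_7^{(1)'}$ & 4a & $(1,1),\ (-1,1),\ (-1,-1),\ (1,-1)$\\
$A_7^{(1)}$ & 4b & $(1,-2),\ (1,0),\ (0,1),\ (-2,1)$\\
$A_6^{(1)}$ & 5a & $(-1,1),\ (-1,-1),\ (1,-1),\ (1,0),\ (0,1)$\\
$A_5^{(1)}$ & 6a & $(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1)$\\
$A_4^{(1)}$ & 7b & $(1,0)^2,\ (0,1)^2,\ (-1,0),\ (-1,-1),\ (0,-1)$\\
$A_3^{(1)}$ & 8c & $(1,0)^2,\ (0,1)^2,\ (-1,0)^2,\ (0,-1)^2$\\
$A_2^{(1)}$ & 9 & $(1,0)^3,\ (0,1)^3,\ (-1,-1)^3$
\end{tabular}
\end{center}

\end{document}
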